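\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\LF}{\mathcal{F}^{\mathbb{L}}}
\newcommand{\sMF}{\underline{\operatorname{MF}}}
\newcommand{\sCM}{\underline{\operatorname{CM}}}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\cok}{\operatorname{coker}}

\begin{document}

\title[Matrix factorizations from closed geodesics]{Matrix factorizations of $xyz$ from closed geodesics via complexes over the node}
\author{Claude}
\date{Autonomous unpublished manuscript}

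\begin{abstract}
Cho and Rho proved that homological mirror symmetry for the pair of pants matches closed geodesics carrying an indecomposable local system with band-type indecomposable maximal Cohen-Macaulay modules over $\C[[x,y,z]]/(xyz)$. We give a short proof of this theorem. When a loop is written as a word in two free generators, its mirror is a $2\times2$ block matrix built from a $\Z_2$-graded complex over the node $xy=0$, and such complexes can be classified by a simple induction. The proof treats all ranks at once and has no degenerate case. It uses neither Macaulayfication nor the canonical forms of Burban-Drozd.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Homological mirror symmetry relates the Fukaya category of the pair-of-pants surface $\Sigma$ (A-side) to matrix factorizations of $xyz$ (B-side) \cite{AAEKO}. The \textbf{localized mirror functor} $\LF$ of Cho-Hong-Lau \cite{CHL} realizes this relation by counting polygons. Put $S:=\C[[x,y,z]]$ and $A:=S/(xyz)$. Together with Eisenbud's equivalence \cite{E80}, it gives functors
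\[
H^0\Fuk(\Sigma)\xrightarrow{\ \LF\ }\sMF(xyz)\xrightarrow[\simeq]{\ \cok\ }\sCM(A).
\]

Burban-Drozd divided the indecomposable maximal Cohen-Macaulay $A$-modules into band and string types. The \textbf{band-type} modules are exactly the indecomposable ones that are locally free on the punctured spectrum \cite[Theorem 9.2]{BD17}, and we take this as their definition. Give $\Sigma$ its complete hyperbolic metric with three cusps. A \textbf{closed geodesic} is oriented, is not a multiple cover, and may intersect itself. The following is the main theorem of Cho-Rho.

\begin{thm}[{\cite[Theorem 1.1]{CR}}]\label{thm:main}
The functor $\cok\circ\LF$ induces a bijection
\begin{multline*}
\{\text{closed geodesics in $\Sigma$ with an indecomposable local system}\}\big/\sim_{\textnormal{gauge equivalence}}\\
\overset{1:1}{\longleftrightarrow}\quad
\{\text{band-type indecomposable objects in $\sCM(A)$}\}\big/\sim_{\textnormal{isomorphism}}.
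\end{multline*}
\end{thm}

The proof in \cite{CR} builds on the rank one case of Cho-Jeong-Kim-Rho \cite{CJKR}, and it compares two lists. Loops are listed by normal words in three generators, which requires solving a word problem. Modules are listed by the Burban-Drozd classification. The lists are matched by computing Macaulayfications and their resolutions, by a conversion formula, and by a substitution argument for higher rank. One degenerate family needs its own treatment on each side. A second route, through the category of triples of Burban-Drozd, is indicated in \cite[\S4.2]{CR}; it starts from the same two lists.

We give up the symmetry between $x$, $y$ and $z$. The group $\pi_1(\Sigma)$ is free on two generators, so loops are just cyclic words. The same words index $\Z_2$-graded complexes over the \textbf{node}
\[
R:=\C[[x,y]]/(xy).
\]
One block matrix turns such a complex into a factorization of $xyz$, and reduction modulo $xy$ turns it back. The classification of band-type modules comes out of the argument, so it is not needed as an input.

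\smallskip\noindent
\textbf{Relation with earlier work.}
Passing between the zero locus of $f$ and the potential $zf$ is derived Kn\"orrer periodicity, due to Orlov, Isik, Shipman and Hirano \cite{Or,Is,Sh,Hi}. The operator $t$ below is Eisenbud's \cite{E80}; see \cite{BW} for its role in that equivalence. Truncating a factorization in order to split it off a finite object is an idea used in \cite{DM}. Graded complexes over the node were classified in \cite{BD04}, and their description by curves in a twice-punctured disk is known \cite{HKK,KWZ}. The linear algebra in \S\ref{sec:zips} goes back to Gelfand-Ponomarev \cite{GP}. Our induction is a version of the reductions for nets in \cite{HKK} and for zip data in \cite[\S4]{PWZ}. We prove all that we need of these results, in the $\Z_2$-graded complete setting. Our contribution is to combine them with a direct computation of $\LF$ on words in two generators.

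\subsection{Proof of main theorem}
We state three results here and deduce Theorem \ref{thm:main} from them. Standard facts on factorizations are collected in Appendix \ref{app}.

Let $\alpha,\beta$ be free generators of $\pi_1(\Sigma)$ such that $\alpha$, $\beta$ and $\alpha\beta$ go around the three punctures. A \textbf{word} is an expression
\[
w=\alpha^{a_1}\beta^{a_2}\cdots\alpha^{a_{2n-1}}\beta^{a_{2n}}\qquad(n\ge1,\ a_i\in\Z\setminus\{0\}),
\]
taken up to cyclic rotation. It is \textbf{primitive} if it is not a proper power. It is \textbf{hyperbolic} if it is primitive and different from $\alpha\beta$ and $\alpha^{-1}\beta^{-1}$. Words are the conjugacy classes in $\pi_1(\Sigma)$ other than those of the powers of $\alpha$ and of $\beta$. So hyperbolic words are the primitive non-peripheral classes, and they are in bijection with closed geodesics \cite[\S9.6]{Ra}. A \textbf{local system} $U$ on $w$ consists of finite-dimensional spaces $U_i$ ($i\in\Z_{2n}$) and isomorphisms $g_i:U_{i-1}\to U_i$. It is determined up to isomorphism by the conjugacy class of its monodromy $g_{2n}\cdots g_1$.

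A \textbf{complex} is a $\Z_2$-graded free $R$-module $F$ of finite rank with an odd endomorphism $\delta$ such that $\delta^2=0$. It is \textbf{minimal} if $\delta F\subset(x,y)F$. It is \textbf{generically exact} if it becomes exact over both $\C((x))$ and $\C((y))$.

\begin{defn}\label{def:band}
The \textbf{band complex} $F(w,U)$ is $\bigoplus_i U_i\otimes R$, with $U_i$ in degree $i \bmod 2$. Its differential has one component for each $i$, namely
\[
v^{a_i}g_i:U_{i-1}\to U_i\quad\text{if }a_i>0,\qquad
v^{-a_i}g_i^{-1}:U_i\to U_{i-1}\quad\text{if }a_i<0,
\]
where $v=x$ for odd $i$ and $v=y$ for even $i$.
\end{defn}

Each $U_i$ meets one $x$-component and one $y$-component. So $\delta^2=0$ over $R$, and $F(w,U)$ is minimal and generically exact.

\begin{defn}\label{def:K}
Given a complex $F$, lift it to a free $\C[[x,y]]$-module $\tilde F$ with an odd endomorphism, still written $\delta$. Then $\delta^2=xy\,t$ for a unique $t$, which commutes with $\delta$. With $F_S:=\tilde F\otimes_{\C[[x,y]]}S$, put
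\begin{equation}\label{eq:K}
K(F):=\left(F_S\oplus F_S[1],\ \begin{pmatrix}\delta&z-t\\ xy&-\delta\end{pmatrix}\right).
\end{equation}
This is a matrix factorization of $xyz$.
\end{defn}

Conjugation by $\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$ changes the matrix \eqref{eq:K} for the lift $\delta$ into the one for the lift $\delta+xy\,h$. Changes of basis over $R$ also lift. Hence the isomorphism class of $K(F)$ depends only on that of $F$, and $K$ respects direct sums.

\smallskip\noindent
\textbf{I. Loops and their mirrors.}
In \S\ref{sec:geometry} we draw a loop $L(w)$ in the class of $w$ and count its polygons.

\begin{thm}\label{thm:I}
Let $E$ be a local system on $L(w)$ with holonomy $H$. Then
\[
\LF(L(w),E)\cong K(F(w,U)),\qquad\text{where $U$ has monodromy $(-1)^n(H^T)^{-1}$.}
\]
\end{thm}

\noindent
\textbf{II. Complexes over the node.}
These are classified in \S\ref{sec:node}.

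\begin{thm}\label{thm:II}
The complexes $F(w,U)$, for primitive $w$ and isomorphism classes of indecomposable $U$, are indecomposable and pairwise non-isomorphic. Every minimal, generically exact complex is a direct sum of them.
\end{thm}

\noindent
\textbf{III. From complexes to modules.}
In \S\ref{sec:knorrer} we transport this classification along $K$.

\begin{thm}\label{thm:III}
The map $(w,U)\mapsto\cok K(F(w,U))$ is a bijection from hyperbolic words with an isomorphism class of indecomposable local systems to isomorphism classes of band-type indecomposable objects in $\sCM(A)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Closed geodesics correspond to hyperbolic words $w$. For each $w$, the map $H\mapsto(-1)^n(H^T)^{-1}$ permutes the conjugacy classes of indecomposable invertible matrices. By Theorem \ref{thm:I}, the map induced by $\cok\circ\LF$ is this relabeling followed by the bijection of Theorem \ref{thm:III}.
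\end{proof}

\begin{remark}
The same functor defines the bijection here and in \cite{CR}, so the two bijections agree. Cho-Rho also express it in the labels $(w,\lambda,\mu)$ of Burban-Drozd. Theorem \ref{thm:main} does not involve those labels, and we do not rederive that formula.
\end{remark}

\section{Localized Mirror Functor on Words in Two Generators}\label{sec:geometry}

We recall the polygon count that defines $\LF$ (\S\ref{sec:LMF}) and construct the loops $L(w)$ (\S\ref{sec:loops}). A local rule (\S\ref{sec:tiles}) then finds the polygons and proves Theorem \ref{thm:I} (\S\ref{sec:count}).

\subsection{Seidel Lagrangian and polygons}\label{sec:LMF}
Take $\Sigma=\C\setminus\{-1,1\}$. The \textbf{Seidel Lagrangian} $\bL$ \cite{Se} is the immersed loop in Figure \ref{fig}, with double points $Y=-2$, $Z=0$ and $X=2$. Any two of them are joined by a \emph{front edge} in the upper half-plane and a \emph{back edge} in the lower one. These edges bound a \emph{front triangle}, a \emph{back triangle} and three punctured bigons. The bigons around $-1$, $1$ and $\infty$ are called the $x$-, $y$- and $z$-bigon. At each double point the two triangles fill opposite quadrants. The loop $\bL$ is oriented with the front triangle on its left, and hence the back triangle on its right. It has holonomy $-1$ at a point $\bigstar$ of the back edge $XY$.

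\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,font=\scriptsize]
\draw[thick] (-2,0) to[out=60,in=120] (0,0) to[out=60,in=120] (2,0);
\draw[thick] (-2,0) to[out=-60,in=-120] (0,0) to[out=-60,in=-120] (2,0);
\draw[thick] (2,0) .. controls (3.2,2.08) and (-3.2,2.08) .. (-2,0);
\draw[thick] (2,0) .. controls (3.2,-2.08) and (-3.2,-2.08) .. (-2,0);
\draw[thick,->] (0.05,1.56) -- (-0.05,1.56);
\draw[red,thick] (-0.7,0.25) -- (0.7,0.25);
\node at (-0.22,0.52) {$\ell_i$}; \node at (0.22,0.52) {$r_i$};
\node at (-1,0) {$\circ$}; \node at (1,0) {$\circ$};
\node at (-1.35,0) {$x$}; \node at (1.35,0) {$y$};
\node[left] at (-2,0) {$Y$}; \node[right] at (2,0) {$X$};
\node at (0,-0.42) {$Z$};
\node at (0,1.1) {front}; \node at (0,-1.05) {back};
\node at (0,-1.56) {$\bigstar$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=1.35,font=\scriptsize]
\draw[thick] (0,0) -- (5,0);
\foreach \i in {0,1,2,3,4}{
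 \draw[thick] (\i,0) -- (\i+0.5,-0.9) -- (\i+1,0);
 \node[below] at (\i+0.5,-0.9) {$X$};}
\draw[red,thick,rounded corners=5pt]
 (0.03,-0.63) -- (0.65,0.6) -- (4.1,0.6) -- (4.45,0.2) -- (4.03,-0.63);
\node at (0.55,-0.3) {$Q_j$}; \node at (1.5,-0.3) {$T_1^-$};
\node at (2.5,-0.3) {$T_1^+$}; \node at (3.5,-0.3) {$T_2^-$};
\node at (4.19,-0.11) {\tiny$\Delta$};
\node[above] at (0,0) {$Z_j$}; \node[above] at (1,0) {$Y$};
\node[above] at (2,0) {$Z$}; \node[above] at (3,0) {$Y$};
\node[above] at (3.95,0) {$Z_k$};
\node at (2.5,0.42) {strip};
\node[red,above] at (2.5,0.6) {$\tilde L$};
\path (0,-1.5);
\end{tikzpicture}
\caption{Left: $\bL$ and one passage of $L(w)$. Right: an $x$-strip with $a=2$.}\label{fig}
\end{figure}

We use the definition of $\LF$ from \cite{CHL}, with the conventions of \cite[\S2.2]{CR}. Let $L$ be a loop with a local system $E$. Then $\LF(L,E)$ is the module $\bigoplus_{p\in L\cap\bL}E_p^*\otimes S$ with an odd endomorphism $D$. A point $p$ is even when the tangent vectors of $\bL$ and $L$, in this order, form a positive basis.

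A \textbf{polygon from $p$ to $q$} is an orientation-preserving immersed disk whose boundary runs counterclockwise from $p$ to $q$ along $\bL$ and returns along $L$. It has convex corners at $p$ and $q$. It has $m\ge0$ further corners, each filling a triangle quadrant at $X$, $Y$ or $Z$. Its contribution to the component $E_p^*\to E_q^*$ of $D$ is the product of
\begin{itemize}
\item the variables $x,y,z$ of these $m$ corners,
\item the parallel transport of $E^*$ from $p$ to $q$ along its $L$-side,
\item $-1$ for each pass through $\bigstar$, and $(-1)^{m+1}$ if the boundary runs against $\bL$.
\end{itemize}
For an unobstructed loop with finitely many polygons, $D^2=xyz$ \cite{CHL}.

As in \cite{CR}, the mirror of a geodesic is computed on a freely homotopic loop that is unobstructed and bounds no immersed annulus together with $\bL$. The class of the result in $\sMF(xyz)$ does not depend on this choice (\cite[Appendix B]{CJKR}, stated for any rank in \cite[\S3.3]{CR}). We use this fact only to know that we may choose our own representatives.

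\subsection{Canonical form of loops}\label{sec:loops}
Let $\alpha$ and $\beta$ be the counterclockwise loops at $Z$ in the $x$-bigon and the $y$-bigon. The loop $L=L(w)$ winds $a_1$ times in the $x$-bigon, passes to the $y$-bigon, winds $a_2$ times there, passes back, and so on. The $i$-th \emph{passage} comes after the $i$-th winding. It is a short horizontal segment just above $Z$, which meets the front edge $YZ$ at $\ell_i$ and the front edge $ZX$ at $r_i$. Each winding is chosen to lift to an embedded arc in the universal cover of its bigon. The points $r_i,\ell_i$ are all of $L\cap\bL$, and their degrees are $i$ and $i+1$ modulo $2$.

In the universal cover of $\Sigma$, the bigons lift to half-planes, which we call $x$-, $y$- and $z$-\emph{regions}. The closed $x$- and $y$-bigons form a deformation retract of $\Sigma$. So the graph whose vertices are the $x$- and $y$-regions and whose edges are the lifts of $Z$ is a tree. Fix a lift $\tilde L$ of $L$. Since all $a_i\neq0$, it follows a path without backtracking in this tree. Thus it visits distinct regions $H_i$ ($i\in\Z$), where $H_i$ and $H_{i+1}$ touch at a lift $Z_i$ of $Z$. In particular $\tilde L$ is embedded, so $L$ is unobstructed.

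The line $\tilde L$ and the preimage of $\bL$ cut the plane into \emph{cells}. The front triangle at $Z_i$ is cut into a tip $\Delta_i=\ell_iZ_ir_i$ and a quadrilateral $Q_i=r_iXY\ell_i$. The region $H_i$ is cut into a compact \textbf{strip} and a noncompact cell. All other triangles and regions are uncut.

Put $a=|a_i|$. The neighbors of the strip in $H_i$ are, in order,
\begin{equation}\label{eq:list}
Q_j,\ T_1^-,\ T_1^+,\ T_2^-,\ \dots,\ T_{a-1}^+,\ T_a^-,\ \Delta_k,\qquad\{j,k\}=\{i-1,i\},
\end{equation}
where the $T^+$ are uncut front triangles and the $T^-$ are back triangles. We call $j$ the \emph{$Q$-end} and $k$ the \emph{$\Delta$-end} of the strip. Figure \ref{fig} shows the following rule:
\begin{equation}\label{eq:ccw}
\begin{gathered}
\text{counterclockwise winding goes from the $Q$-end to the $\Delta$-end in an $x$-strip,}\\
\text{and from the $\Delta$-end to the $Q$-end in a $y$-strip.}
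\end{gathered}
\end{equation}
The only visited regions that touch $H_i$ are $H_{i-1}$ and $H_{i+1}$. This has two consequences. First, at the vertex shared by two consecutive cells of \eqref{eq:list}, the cell opposite the strip is noncompact, except possibly at $Z_k$. Second, each edge of a $T^\pm$ that is not on the strip borders a noncompact cell, except possibly the other edge of $T_a^-$ at $Z_k$.

\subsection{Tiles}\label{sec:tiles}
Lift a polygon so that its $L$-side lies on $\tilde L$. Over each open cell it is a proper local homeomorphism, hence a trivial covering. So the polygon is glued from \textbf{tiles}, each a copy of a compact cell. An edge of a tile either is glued to another tile or lies on the boundary. The latter must happen if the cell beyond the edge is noncompact. A point of the polygon over $X$, $Y$ or $Z$ has
\begin{equation}\label{eq:local}
\text{four tiles around it, or two adjacent tiles, or one tile filling a triangle quadrant.}
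\end{equation}

\begin{lemma}\label{lem:strip}
A strip tile is of one of two types.
\begin{itemize}
\item \emph{Front type:} it is glued to $Q_j$, to every $T^+$ and to $\Delta_k$, but to no $T^-$. The strip and $\Delta_k$ are the only tiles at their common point $Z_k$.
\item \emph{Back type:} it is glued to every $T^-$, but not to $Q_j$ or any $T^+$.
\end{itemize}
\end{lemma}

\begin{proof}
At each vertex of the strip before $Z_k$, the opposite cell is noncompact. By \eqref{eq:local} there are exactly two tiles there, so exactly one of the two edges of the strip is glued. Thus gluings alternate along \eqref{eq:list} up to $T_a^-$. If $T_a^-$ is not glued, then $Z_k$ is a boundary point, and \eqref{eq:local} gives the assertion about $\Delta_k$.
\end{proof}

\begin{lemma}
The loop $L(w)$ bounds no immersed annulus together with $\bL$.
\end{lemma}

\begin{proof}
The loop $\bL$ is the boundary of the difference of the two triangles, so it is null-homologous. If there were such an annulus, then $L$ would be null-homologous too, and the exponents of $\alpha$ in $w$ would take both signs. Strips would then occur on both sides of $\tilde L$, and so would noncompact cells bordering $\tilde L$. The lift of the annulus is proper, so it would cover one of these cells entirely. This is impossible, since the annulus is compact and the cell reaches a puncture.
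\end{proof}

\subsection{The matrix factorization}\label{sec:count}

\begin{proof}[Proof of Theorem \ref{thm:I}]
We build each polygon from the tile at its starting corner. The two edges of that tile at the corner are on the boundary. The $L$-side is then followed from tile to tile: if two tiles are glued along an edge that ends on the $L$-side, then both of their $\tilde L$-edges are on the boundary.

At $r_i$, the first tile is $Q_i$ or the cell in the opposite quadrant.

\smallskip\noindent
\emph{Case 1: the first tile is $Q_i$.} Its edges $r_iX$ and $XY$ are on the boundary. If $Y\ell_i$ is too, the polygon is $Q_i$. It ends at $\ell_i$ and has monomial $xy$. Otherwise $Q_i$ is glued to an $x$-strip with $Q$-end $i$, which is of front type. By Lemma \ref{lem:strip} the polygon contains $Q_i$, the strip, $T_1^+,\dots,T_{a-1}^+$ and $\Delta_k$, and all remaining edges of these tiles are on the boundary. So this is the whole polygon. It ends at $r_k$ and has monomial $x^a$. Both polygons run along $\bL$ and avoid $\bigstar$, so their sign is $+1$.

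\smallskip\noindent
\emph{Case 2: the first tile is opposite to $Q_i$.} It must be a $y$-strip with $\Delta$-end $i$, and its edge $r_iZ_i$ is on the boundary. So it is of back type, and the strip and $T_a^-$ are the only tiles at $Z_i$. The polygon consists of the strip and $T_1^-,\dots,T_a^-$. It ends at $r_j$, where $j$ is the $Q$-end, and has monomial $y^a$. It runs against $\bL$ and passes $\bigstar$ exactly $a$ times, so its sign is $(-1)^{a+1}(-1)^a=-1$.

\smallskip
Conversely, each of these unions of cells is a polygon. For the polygons starting at $\ell_i$ we need only finiteness. Here the first tile is $\Delta_i$ or the cell in the opposite quadrant.

\smallskip\noindent
\emph{Case 3: the first tile is $\Delta_i$.} Either this is the whole polygon, or it is glued to a $y$-strip. In the second case there are only two tiles at $Z_i$, so the strip is of front type. The polygon reaches a tile $Q_j$, where it either stops or continues as in Case 1.

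\smallskip\noindent
\emph{Case 4: the first tile is opposite to $\Delta_i$.} It is an $x$-strip with $Q$-end $i$, of back type. If there are two tiles at $Z_k$, the polygon stops there. If there are four, it continues through $\Delta_k$ into a $y$-strip. That strip is glued to $T_a^-$, so it is of back type and the polygon closes up as in Case 2.

\smallskip
Thus there are finitely many polygons. Put $U_i:=E_{r_i}^*$, and identify $E_{\ell_i}^*$ with $U_i$ along the $i$-th passage. Let $g_i:U_{i-1}\to U_i$ be the parallel transport of $E^*$ along $L$, multiplied by $-1$ for even $i$. Then $U$ has monodromy $(-1)^n(H^T)^{-1}$. List the generators at the $r_i$ first and those at the $\ell_i$ second. By Cases 1 and 2 and the rule \eqref{eq:ccw},
\[
D=\begin{pmatrix}\delta&b\\ xy&c\end{pmatrix},
\]
where $\delta$ is given by the formulas of Definition \ref{def:band}. The first column of $D^2=xyz$ reads $\delta^2+xy\,b=xyz$ and $xy(\delta+c)=0$. Hence $b=z-t$ and $c=-\delta$.
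\end{proof}

\begin{ex}
The word $\alpha\beta\alpha^{-1}\beta^{-1}$ is the class of $\bL$ with reversed orientation. The only component of $t$ is $g_2g_1+g_3^{-1}g_4^{-1}:U_0\to U_2$. It fails to be invertible exactly when $H$ has the eigenvalue $-1$. This is the degenerate family of \cite{CR}, and formula \eqref{eq:K} covers it without change.
\end{ex}

\section{Complexes over the Node}\label{sec:node}

We first classify systems of doubly filtered vector spaces (\S\ref{sec:zips}), and then reduce Theorem \ref{thm:II} to that classification (\S\ref{sec:reduction}).

Call an additive functor $\Phi$ \emph{good} if it is full and reflects isomorphisms. In that case $\Phi M\cong\Phi N$ implies $M\cong N$, and $M$ is indecomposable whenever $\Phi M$ is.

\subsection{Zips}\label{sec:zips}
Let $\Gamma$ be a quiver, possibly infinite. Suppose that at each vertex the incoming arrows are linearly ordered, and so are the outgoing arrows. By a filtration indexed by an ordered set we mean the increasing filtration induced by some grading by that set.

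\begin{defn}
A \textbf{zip} $V$ on $\Gamma$ consists of finite-dimensional spaces $V_v$ and $V_e$ for the vertices and arrows, almost all zero, and two filtrations of each $V_v$. The \emph{in-filtration} is indexed by the arrows entering $v$, and the \emph{out-filtration} by the arrows leaving $v$. In each of them, the graded piece at $e$ is identified with $V_e$. A morphism is a family of linear maps that preserves the filtrations and the identifications.
\end{defn}

A closed walk $w=e_1\cdots e_k$ with a local system $U=(U_i,g_i)_{i\in\Z_k}$ defines a \textbf{band zip} $V(w,U)$. Each $U_i$ is a summand of the space at $e_i$ and of the space at the head of $e_i$. In the latter it has in-degree $e_i$ and out-degree $e_{i+1}$, with identifications $\mathrm{id}$ and $g_{i+1}$. As before, walks are taken up to rotation, and are primitive if they are not proper powers.

Let $\Gamma'$ be the \emph{line quiver} of $\Gamma$. Its vertices are the arrows of $\Gamma$. It has an arrow $ef:e\to f$ whenever $e$ enters a vertex $v$ that $f$ leaves. The arrows leaving $e$ are ordered by $f$, and those entering $f$ are ordered by $e$. The map $w\mapsto w':=(e_1e_2)(e_2e_3)\cdots(e_ke_1)$ is a bijection between the closed walks of $\Gamma$ and of $\Gamma'$, and it preserves primitivity.

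A zip $V$ on $\Gamma$ gives a zip $V'$ on $\Gamma'$ with $V'_e:=V_e$. For $e$ entering $v$, the subquotient $V_e$ of $V_v$ inherits an out-filtration from $V_v$. For $f$ leaving $v$, the subquotient $V_f$ inherits an in-filtration. The $f$-th piece of $V_e$ and the $e$-th piece of $V_f$ are canonically isomorphic by the Zassenhaus lemma, and we call this space $V'_{ef}$. By construction $V(w,U)'\cong V(w',U)$.

\begin{lemma}\label{lem:line}
The functor $V\mapsto V'$ is good.
\end{lemma}

\begin{proof}
A filtered map that is bijective on graded pieces is a filtered isomorphism, so the functor reflects isomorphisms.

Let $\psi:V'\to W'$ be a morphism and $v$ a vertex of $\Gamma$. Two filtrations of a vector space have a common splitting, so we can write $V_v=\bigoplus V'_{ef}$ and $W_v=\bigoplus W'_{ef}$. The maps $\psi_e$ for $e$ entering $v$ assemble into a block matrix $\psi^{\rm in}:V_v\to W_v$, which preserves $e$ and does not increase $f$. The maps $\psi_f$ for $f$ leaving $v$ assemble into $\psi^{\rm out}$, which preserves $f$ and does not increase $e$. Both have the diagonal $\bigoplus\psi_{ef}$. Therefore
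\[
\psi_v:=\psi^{\rm in}+\psi^{\rm out}-\textstyle\bigoplus\psi_{ef}
\]
preserves both filtrations and induces every $\psi_e$ and $\psi_f$. So the functor is full.
\end{proof}

\begin{prop}\label{prop:zips}
The zips $V(w,U)$, for primitive $w$ and isomorphism classes of indecomposable $U$, are indecomposable and pairwise non-isomorphic. Every zip is a direct sum of them.
\end{prop}

\begin{proof}
Let $V^{(j)}$ be the result of applying $V\mapsto V'$ to a zip $j$ times. Its \emph{support} is the quiver of vertices and arrows that carry nonzero spaces. Let $p_j$ be the number of vertices of the support. The number of its arrows is then $p_{j+1}$. Each vertex of the support has an incoming and an outgoing arrow in the support, so $p_j\le p_{j+1}$. The total dimension at the vertices does not depend on $j$, and it bounds $p_j$.

Hence $p_j=p_{j+1}$ for all large $j$. Each vertex of the support then has exactly one incoming and one outgoing arrow. So the support is a disjoint union of simple cycles, and $V^{(j)}$ is just a local system on them. Decomposing it gives
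\[
V^{(j)}\cong\Big(\bigoplus_s V(w_s,U^s)\Big)^{(j)}
\]
with $w_s$ primitive and $U^s$ indecomposable. Lemma \ref{lem:line} allows us to remove the superscripts $(j)$.

Now let $V=V(w,U)$ with $w$ primitive. For large $j$, the walk $w^{(j)}$ lies on a simple cycle and is primitive, so it goes around that cycle once. Thus $V^{(j)}$ is the local system $U$ on this cycle. It determines $w$ and $U$, and it is indecomposable if $U$ is.
\end{proof}

\subsection{From complexes to zips}\label{sec:reduction}
Let $\Gamma$ have vertices $0,1$ and arrows $\alpha^a:0\to1$ and $\beta^a:1\to0$ for all $a\in\Z\setminus\{0\}$. Order the outgoing arrows at each vertex by $1/a$ and the incoming arrows by $-1/a$. The closed walks in $\Gamma$ are our words.

\begin{proof}[Proof of Theorem \ref{thm:II}]
By Proposition \ref{prop:zips}, it suffices to construct a good functor from minimal, generically exact complexes to zips on $\Gamma$ that sends $F(w,U)$ to $V(w,U)$.

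Given $F$, put $V_0\oplus V_1:=F/(x,y)F$. In the complex $F/yF$ over $\C[[x]]$, the kernel of $\delta$ is a direct summand, and the image has finite colength in it. By the Smith normal form, $F/yF$ is a direct sum of rank two complexes $\delta s=x^ar$ with $a\ge1$. Label such a summand $\alpha^a$ if $s$ is even and $\alpha^{-a}$ if $s$ is odd. The labels grade $V_0$ and $V_1$, and the pairing $s\leftrightarrow r$ identifies the pieces with equal labels. This defines the out-filtration of $V_0$, the in-filtration of $V_1$ and the spaces $V_{\alpha^a}$. In both filtrations the targets $r$ come first, by increasing exponent, followed by the sources $s$, by decreasing exponent.

We claim that an even linear map $F/(x,y)F\to F'/(x,y)F'$ lifts to a chain map $F/yF\to F'/yF'$ if and only if it respects these data. It is enough to consider two summands $\delta s=x^ar$ and $\delta s'=x^{a'}r'$.
\begin{itemize}
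\item If $s$ and $s'$ have opposite parity, the chain maps are $s\mapsto cr'$, $r\mapsto0$, with $c$ arbitrary.
\item If they have the same parity, the chain maps are $s\mapsto cs'$, $r\mapsto c'r'$ with $cx^{a'}=c'x^a$. Modulo $x$, the only condition is $c'=0$ if $a<a'$, $c=0$ if $a>a'$, and $c=c'$ if $a=a'$.
\end{itemize}
These are exactly the conditions claimed. Applied to the identity map, the claim also shows that the data do not depend on the decomposition.

In the same way $F/xF$ gives the out-filtration of $V_1$, the in-filtration of $V_0$ and the spaces $V_{\beta^a}$, with positive labels for odd $s$. We obtain a zip, functorial in $F$, which is $V(w,U)$ for $F=F(w,U)$. Since $R=\C[[x]]\times_\C\C[[y]]$, a chain map $F\to F'$ is a pair of chain maps modulo $y$ and modulo $x$ that agree modulo $(x,y)$. So the functor is full by the claim. It reflects isomorphisms by Nakayama's lemma.
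\end{proof}

\section{Matrix Factorizations from Complexes over the Node}\label{sec:knorrer}

We show that $F$ can be recovered from $K(F)$ (\S\ref{sec:inverse}), and that every band-type factorization is a summand of some $K(F)$ (\S\ref{sec:summand}). Theorem \ref{thm:III} follows (\S\ref{sec:bijection}). The symbol $\simeq$ denotes homotopy equivalence, and $t_0$ denotes the reduction of $t$ modulo $(x,y)$.

\subsection{Reduction modulo $xy$}\label{sec:inverse}
For a factorization $P$ of $xyz$, put $G(P):=P/xyP$ and forget the action of $z$. This is an additive functor from $\sMF(xyz)$ to the homotopy category of $\Z_2$-graded differential $R$-modules.

\begin{lemma}\label{lem:G}
\textnormal{(1)} If $G(P)\simeq0$, then $P\simeq0$.
\textnormal{(2)} If $t_0$ is nilpotent, then $G(K(F))\simeq F$.
\end{lemma}

\begin{proof}
(1) We may assume that $P$ is minimal. Then $G(P)\otimes_R\C=P/(x,y)P$ is exact, is finite free over $\C[[z]]$, and has differential divisible by $z$. Every cycle is therefore $z$ times a cycle. So there are no nonzero cycles, and $P=0$.

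(2) The module $G(K(F))$ is the cone of the chain map $z-t:F[[z]]\to F[[z]]$. The powers of $t$ tend to zero $(x,y)$-adically. If $(z-t)\sum f_kz^k=0$, then $f_k=tf_{k+1}$ for all $k$, so all $f_k$ vanish. Thus $z-t$ is injective. Its image is the kernel of the retraction
\[
F[[z]]\to F,\qquad\sum f_kz^k\mapsto\sum t^kf_k,
\]
because $z-t$ divides $z^k-t^k$. So $F[[z]]=F\oplus(z-t)F[[z]]$, compatibly with $\delta$. Hence $G(K(F))$ is the direct sum of $F$ and the cone of an isomorphism.
\end{proof}

\begin{lemma}\label{lem:t}
Let $F=F(w,U)$, lifted by the formulas of Definition \ref{def:band}. If $w$ is hyperbolic, then $t_0$ is nilpotent. If $w$ is $\alpha\beta$ or $\alpha^{-1}\beta^{-1}$, then $K(F)\simeq0$.
\end{lemma}

\begin{proof}
Draw $w$ as a cycle with $2n$ edges, directed like the components of $\delta$. Then $t_0^k$ is a sum over the directed paths of length $2k$ whose edges all have $|a_i|=1$. For $k\ge n$, such a path exists only if all $a_i$ equal $1$ or all equal $-1$. For primitive $w$ this means $w=\alpha\beta$ or $w=\alpha^{-1}\beta^{-1}$. In those two cases $t_0$ is invertible. The matrix \eqref{eq:K} is then exact modulo $(x,y,z)$, so $K(F)\simeq0$ by \ref{A:min}.
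\end{proof}

\subsection{Truncation in $z$}\label{sec:summand}

\begin{lemma}\label{lem:trunc}
Let $P$ be a factorization on which $z^N$ is null-homotopic, and let $F:=P/(xy,z^N)P$. Then $K(F)\simeq P\oplus P[1]$.
\end{lemma}

\begin{proof}
Write the differential of $P$ as a matrix $d(z)$. Lift $F$ to $\tilde F:=P/z^NP$. The operator $t$ is then the original action of $z$ on $\tilde F$. So $F_S=P\otimes_SS'$ with $S':=S[t]/(t^N)$, and $\delta=d(t)$.

Define the matrix $h$ over $\C[[x,y,z,t]]$ by $d(z)-d(t)=(z-t)h$. From $d(z)^2-d(t)^2=xy(z-t)$ we get $d(t)h+h\,d(z)=xy$. Therefore
\[
\begin{pmatrix}1&0\\-h&1\end{pmatrix}
\begin{pmatrix}d(t)&z-t\\ xy&-d(t)\end{pmatrix}
\begin{pmatrix}1&0\\h&1\end{pmatrix}
=\begin{pmatrix}d(z)&z-t\\0&-d(z)\end{pmatrix}.
\]
The right side is the tensor product of $P$ with the two-term complex $z-t:S'\to S'$. Row and column operations over $S$ bring the $N\times N$ matrix $z-t$ to $\operatorname{diag}(1,\dots,1,z^N)$. So $K(F)$ is homotopy equivalent to the cone of $z^N$ on $P$, which is $P\oplus P[1]$.
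\end{proof}

\subsection{The bijection}\label{sec:bijection}

\begin{proof}[Proof of Theorem \ref{thm:III}]
Let $w$ be hyperbolic, $U$ indecomposable and $F=F(w,U)$. By Lemmas \ref{lem:G} and \ref{lem:t}, we have $G(K(F))\simeq F$.

\emph{The image is of band type.} By Theorem \ref{thm:II} and \ref{A:min}, \ref{A:KS}, the complex $F$ is nonzero in the homotopy category and has a local endomorphism ring there. So $K(F)\not\simeq0$. If $K(F)\simeq P_1\oplus P_2$, then one of the $G(P_i)$ vanishes, and so does that $P_i$ by Lemma \ref{lem:G}. Thus $K(F)$ is indecomposable. Over $\C((x))$ and $\C((y))$, the matrix \eqref{eq:K} is triangular with exact diagonal blocks. Over $\C((z))$, its only nonzero block is the invertible matrix $z-t_0$. So it is exact over all three fields, and its cokernel is locally free on the punctured spectrum by \ref{A:lf}.

\emph{Injectivity.} If $K(F)\simeq K(F')$ for two such band complexes, then applying $G$ gives $F\simeq F'$. Both are minimal, so $F\cong F'$. By Theorem \ref{thm:II}, they have the same word and isomorphic local systems.

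\emph{Surjectivity.} Let $P$ be indecomposable in $\sMF(xyz)$ with band-type cokernel. By \ref{A:lf}, some $z^N$ is null-homotopic on $P$. Put $F:=P/(xy,z^N)P$. Over $\C((x))$ or $\C((y))$, the complex $F$ is filtered by $N$ copies of the specialization of $P$ to that field, which is exact by \ref{A:lf}. So $F$ is generically exact. By \ref{A:min} and Theorem \ref{thm:II}, it is the direct sum of a contractible complex and complexes $F(w_s,U^s)$, with $w_s$ primitive and $U^s$ indecomposable.

The construction $K$ sends the contractible summand to zero, since a copy of $R\xrightarrow{1}R$ has $t=0$ and makes \eqref{eq:K} exact modulo $(x,y,z)$. By Lemma \ref{lem:t} it also sends the summands with non-hyperbolic $w_s$ to zero. Lemma \ref{lem:trunc} now gives
\[
P\oplus P[1]\simeq\bigoplus_{w_s\text{ hyperbolic}}K(F(w_s,U^s)).
\]
The summands on the right are indecomposable. By the Krull-Schmidt property, $P$ is isomorphic to one of them.
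\end{proof}

\appendix
\section{Standard Facts on Factorizations}\label{app}

A \textbf{matrix factorization} of $xyz$ is a $\Z_2$-graded finite free $S$-module $P=P^0\oplus P^1$ with an odd endomorphism $d$ such that $d^2=xyz$. It is \textbf{minimal} if $dP\subset(x,y,z)P$. We write $\sMF(xyz)$ for the homotopy category, and $\sCM(A)$ for the category of maximal Cohen-Macaulay modules modulo free modules. Eisenbud's theorem says that $\cok P:=P^1/dP^0$ is an equivalence between them, and that $P\otimes_SA$ is a $2$-periodic free resolution of $\cok P$. See \cite{E80} and \cite[Chapter 7]{Yo}. We also use the following facts.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A:min}
A unit entry of the differential splits off a contractible summand of rank two. So every factorization, and every complex over $R$, is the direct sum of a minimal one and such summands. It is contractible exactly when it is exact modulo the maximal ideal. A homotopy equivalence between minimal objects is an isomorphism, by Nakayama's lemma.

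\item\label{A:KS}
The ring of chain endomorphisms of a factorization or a complex is module-finite over a complete local ring. So it is local for an indecomposable object, and the Krull-Schmidt property holds. Its quotient by homotopies is then local or zero, so the property also holds in the homotopy category.

\item\label{A:lf}
The module $M=\cok P$ is locally free on the punctured spectrum if and only if $P$ is exact over each of $\C((x))$, $\C((y))$ and $\C((z))$, the other two variables being set to zero. Indeed, $M$ is free at every prime where $A$ is regular. The remaining non-maximal primes are the three axes. At each of them, the homology of $P$ over the residue field computes the higher $\operatorname{Tor}$ of $M$ with that field. When these conditions hold, the stable endomorphism module of $M$ is supported at the maximal ideal. Hence some power of $z$ is null-homotopic on $P$.
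\end{enumerate}

\end{document}
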